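# A short proof of Liouville integrability for discrete conformal maps and Schramm circle patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold and Izosimov proved that the quasi-periodic Cauchy problems for discrete conformal maps and for Schramm's circle patterns are Liouville integrable. We give short, self-contained proofs of both theorems. We write the integrals as explicit sums of monomials. They commute by a sign-reversing involution, and they are independent because their leading monomials are. No Lax pair, $r$-matrix or factorization of matrix polynomials is needed.

## 1. Introduction

### The Cauchy problem

A map $f:\mathbb Z^2\to\mathbb C$ is *discrete conformal* if

$$
\frac{(f_{a,b}-f_{a+1,b})(f_{a+1,b+1}-f_{a,b+1})}{(f_{a+1,b}-f_{a+1,b+1})(f_{a,b+1}-f_{a,b})}=-1\qquad\text{for all }a,b. \tag{1}
$$

Fix $\mathbf T=(T_1,T_2)\in\mathbb Z_{>0}^2$ and put $n=T_1+T_2$. A *$\mathbf T$-periodic zigzag* is a path $\zeta:\mathbb Z\to\mathbb Z^2$ with steps $(1,0)$ and $(0,1)$ such that $\zeta_{i+n}=\zeta_i+\mathbf T$. Its edge $i$ joins its vertices $i$ and $i+1$.

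Quasi-periodic initial data are values $p_i=f(\zeta_i)$ with $p_{i+1}\ne p_i$ and $p_{i+n}=p_i+\Delta$ for some $\Delta\in\mathbb C$. They form a space $\mathcal P_n$. Put

$$z_i=p_{i+1}-p_i,\qquad y_i=z_i/z_{i-1}\qquad(i\in\mathbb Z/n).$$

Then

$$X:=\mathcal P_n/\mathrm{Aff}(\mathbb C)=\{y\in(\mathbb C^\times)^n: y_1\cdots y_n=1\}.$$

The *solution map* $\mathcal S:X\dashrightarrow X$ sends the values of a solution of (1) on $\zeta$ to its values on $\zeta+(1,-1)$.

A Poisson map on a manifold of dimension $d$ and Poisson rank $2g$ is *Liouville integrable* if it preserves $d-g$ independent Poisson-commuting functions. This is the largest possible number. *Independent* means that the differentials are linearly independent on a dense open set.

### The theorems

Let $D_i=y_i\,\partial/\partial y_i$ and

$$P=\sum_{i\in\mathbb Z/n}D_i\wedge D_{i+1}.$$

For $n\ge3$ this is the bracket $\{y_i,y_{i+1}\}=y_iy_{i+1}$, with non-neighbours commuting. For $n=2$ it is zero.

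Give edge $i$ the *label* $\varepsilon_i=1$ if it is horizontal and $\varepsilon_i=-1$ if it is vertical, and put $z_i^*=\varepsilon_i/z_i$. For $1\le k\le n/2$ define

$$
I_k=\sum_{1\le i_1<\dots<i_{2k}\le n}\Big(z_{i_1}z^*_{i_2}z_{i_3}\cdots z^*_{i_{2k}}+z^*_{i_1}z_{i_2}z^*_{i_3}\cdots z_{i_{2k}}\Big). \tag{2}
$$

In words: choose $2k$ edges of the $n$-cycle, star every second chosen edge, and multiply. This does not depend on where the cycle starts. Each term has degree $0$ in $z$, so $I_k$ is a function on $X$.

**Theorem 1** (Arnold–Izosimov). *For every $\mathbf T\in\mathbb Z^2_{>0}$ and every $\mathbf T$-periodic zigzag, $\mathcal S$ is Liouville integrable on $X$. The Poisson structure is $P$, and the integrals are $I_1,\dots,I_{\lfloor n/2\rfloor}$.*

The centres and intersection points of a Schramm circle pattern [10] form a discrete conformal map whose quadrilaterals are right kites [4]. Take $\mathbf T=(m,m)$, $n=2m$, and the staircase zigzag $\varepsilon_i=(-1)^i$, with the centres at the odd vertices. The space of circle-pattern initial data, denoted $\mathcal K_{2m}/\mathrm{Aff}(\mathbb C)$ in [1], is

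$$K=\{y\in X:\ |y_i|=1\text{ for odd }i,\quad y_i\in\sqrt{-1}\,\mathbb R\text{ for even }i\}.$$

**Theorem 2** (Arnold–Izosimov). *For every $m\ge1$, $K$ is a real manifold of dimension $2m-2$, on which $\sqrt{-1}\,P$ induces a symplectic structure. The map $\mathcal S$ restricts to a Liouville integrable symplectic map of $K$, defined on a dense open set. The integrals are $J_k=\operatorname{Re}(\lambda I_k)$ for $1\le k\le m-1$, where $\lambda=2+\sqrt{-1}$.*

### Previous work

Equation (1) and its Lax representation go back to [9, 5]. Traces of monodromy along zigzags are a standard source of integrals [8]. Horizontal periods, which lead to a different problem, are treated in [2, 3].

The only proof of Theorems 1 and 2 that I know is the one in [1]. It has three main parts.

- The integrals come from a flat connection with values in a loop group, as the coefficients of $\operatorname{tr}\prod_i\left(\begin{smallmatrix}1&tz_i^*\\ z_i&1\end{smallmatrix}\right)$. This trace expands to $2+\sum I_kt^k$, so they are the functions (2).
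- Commutativity is deduced from the theory of the trigonometric $r$-matrix bracket on matrix Laurent polynomials, by passing to Poisson subvarieties and a gauge quotient.
- Independence is deduced from four lemmas on a variety of matrix polynomials and its factorizable locus. Circle patterns need a further argument of this kind.

### What is new

The contribution of this note is the proof. The three parts above are replaced, respectively, by four scalar invariants of one quadrilateral, by an involution, and by reading off a leading monomial. No result from the literature is used. The proof also gives two extensions of [1]: independence on *every* symplectic leaf (Lemma 4), and integrability for general periodic cross-ratios $\alpha_a/\beta_b$ (Section 4).

Several ideas are borrowed. The bracket and the decomposition of $\mathcal S$ into local moves come from [1]. So do the description of $K$ as the real part of a leaf, identity (7), and the form of the $J_k$. All of this is reproved below. The involution is modelled on the one Goncharov and Kenyon use for pairs of dimer covers [6, Theorem 3.7]. For sums of type (2) with all labels equal, commutation identities were proved by induction in [7]. The leading-monomial criterion is standard.

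## 2. Proof of Theorem 1

### 2.1. The rank

The bivector $P$ is constant in the coordinates $\log y_i$, so it is Poisson. It sends the covector $\sum c_i\,d\log y_i$ to $\sum(c_{i-1}-c_{i+1})D_i$. Its kernel therefore consists of the constant sequences $c$ if $n$ is odd, and of the $2$-periodic sequences if $n$ is even.

Hence $y_1\cdots y_n$ is a Casimir, and $P$ restricts to $X$ with rank $2\lfloor (n-1)/2\rfloor$. The number of integrals required is $n-1-\lfloor(n-1)/2\rfloor=\lfloor n/2\rfloor$.

### 2.2. Invariance

Suppose that edge $j-1$ is vertical and edge $j$ is horizontal. The *flip* at $j$ moves all vertices congruent to $j$ modulo $n$ by $(1,-1)$, across a lattice square. It exchanges the labels of these two edges.

**The map $\mathcal S$ is a composition of flips.** The function $h(a,b)=T_1b-T_2a$ is $n$-periodic along $\zeta$. It increases on vertical steps and decreases on horizontal ones. Move the vertices $j\in\mathbb Z/n$ by $(1,-1)$, once each, in decreasing order of $h(\zeta_j)$, breaking ties arbitrarily.

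When the turn of $j$ comes, vertex $j-1$ has moved exactly if edge $j-1$ was originally horizontal. In either case that edge is now vertical. Likewise, vertex $j+1$ has moved exactly if edge $j$ was originally vertical, so that edge is now horizontal. Thus every move is a flip. The final zigzag has the same labels as $\zeta$. It therefore suffices to show that a flip preserves $P$ and the $I_k$, where $I_k$ is always computed with the current labels.

Write $z,w$ for $z_{j-1},z_j$ before the flip, and $z',w'$ for their values after it. The quadrilateral closes up and satisfies (1), which means

$$z'+w'=z+w,\qquad z'^{\,*}w'=z^*w. \tag{3}$$

**A flip preserves $I_k$.** It exchanges the labels $zz^*$ and $ww^*$, and by (3) it preserves $z+w$ and $z^*w$. So it also preserves

$$zw^*=\frac{(zz^*)(ww^*)}{z^*w}\qquad\text{and}\qquad z^*+w^*=\frac{zz^*+ww^*+z^*w+zw^*}{z+w}.$$

Group the terms of (2) according to their factors on the other $n-2$ edges. Since stars alternate, the two adjacent edges enter only through $z+w$, $z^*+w^*$, $z^*w$ and $zw^*$. Hence $I_k$ is preserved.

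**A flip preserves $P$.** Solving (3) gives $z'=\phi z$ and $w'=-\phi w$, where $\phi=(1+y_j)/(1-y_j)$. So the flip is the birational involution

$$y_{j-1}\mapsto \phi\,y_{j-1},\qquad y_j\mapsto-y_j,\qquad y_{j+1}\mapsto-\phi^{-1}y_{j+1}. \tag{4}$$

(For $n=2$ both outer factors multiply the same variable.) Its differential fixes $D_i$ for $i\ne j$, and adds a multiple of $D_{j-1}-D_{j+1}$ to $D_j$. But $D_j$ occurs in $P$ only in the term $(D_{j-1}-D_{j+1})\wedge D_j$, and this term is unchanged.

### 2.3. Commutativity

Let $\sigma\in\{\pm1\}^{\mathbb Z/n}$ assign signs to the vertices. Call edge $i$ a *wall* of $\sigma$ if $\sigma_i\ne\sigma_{i+1}$. Give edge $i$ the weight $z_i$ if $(\sigma_i,\sigma_{i+1})=(+,-)$, the weight $z_i^*$ if $(\sigma_i,\sigma_{i+1})=(-,+)$, and the weight $1$ otherwise. Let $M_\sigma$ be the product of the weights. Then (2) says that

$$I_k=\sum_{\sigma\text{ with }2k\text{ walls}}M_\sigma .$$

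With $a_i=(1+\sigma_i)/2$ we have

$$M_\sigma=\prod_i\varepsilon_i^{(1-a_i)a_{i+1}}z_i^{a_i-a_{i+1}}=\prod_i\varepsilon_i^{(1-a_i)a_{i+1}}y_i^{a_i}. \tag{5}$$

So $D_iM_\sigma=\frac12(1+\sigma_i)M_\sigma$. It follows that $\{M_\sigma,M_\tau\}=\omega(\sigma,\tau)M_\sigma M_\tau$, where, after the linear terms telescope,

$$
\omega(\sigma,\tau)=\frac14\sum_i(\sigma_i\tau_{i+1}-\sigma_{i+1}\tau_i)=\frac14\sum_i\sigma_i\sigma_{i+1}\,(\sigma_{i+1}\tau_{i+1}-\sigma_i\tau_i). \tag{6}
$$

A *block* of $(\sigma,\tau)$ is a nonempty proper arc $B=\{r,r+1,\dots,s\}$ of $\mathbb Z/n$ such that $\sigma=-\tau$ on $B$, and $\sigma=\tau$ at $r-1$ and $s+1$. Its two *end edges* are the edges $r-1$ and $s$. Only end edges of blocks contribute to the last sum in (6), so

$$\omega(\sigma,\tau)=\sum_{\text{blocks }B}\omega_B(\sigma),\qquad \omega_B(\sigma)=\tfrac12(\sigma_s\sigma_{s+1}-\sigma_{r-1}\sigma_r).$$

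Here $\omega_B(\sigma)\neq0$ only if exactly one end edge of $B$ is a wall of $\sigma$. Therefore

$$\{I_k,I_l\}=\sum_{\text{arcs }B}\ \sum_{(\sigma,\tau)\in E_B}\omega_B(\sigma)\,M_\sigma M_\tau,$$

where $E_B$ is the set of pairs such that $\sigma$ has $2k$ walls, $\tau$ has $2l$ walls, $B$ is a block, and exactly one end edge of $B$ is a wall of $\sigma$.

Fix $B$, and **exchange $\sigma$ and $\tau$ on $B$**. The arc $B$ remains a block, and we observe two things.

1. On each edge, the ordered pairs $(\sigma_i,\sigma_{i+1})$ and $(\tau_i,\tau_{i+1})$ are exchanged if the edge meets $B$, and are unchanged otherwise. So $M_\sigma M_\tau$ is unchanged, and so is the total number of walls of $\sigma$ and $\tau$.
2. The exchange negates $\sigma$ on $B$. So $\sigma_i\sigma_{i+1}$ changes sign on the two end edges and nowhere else. Thus $\omega_B(\sigma)$ changes sign, while one wall of $\sigma$ moves from one end edge to the other. In particular $\sigma$ still has $2k$ walls, and by observation 1, $\tau$ still has $2l$.

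The exchange is therefore an involution of $E_B$ that negates each summand. Hence $\{I_k,I_l\}=0$.

### 2.4. Independence

Order the Laurent monomials $x^v$ in $x_1,x_2,\dots$ lexicographically: first by the exponent of $x_1$, then by that of $x_2$, and so on.

**Lemma 3.** *Laurent polynomials $F_1,\dots,F_r$ are independent if the exponent vectors $v_1,\dots,v_r$ of their leading monomials are linearly independent.*

*Proof.* We have $d(x^v)=x^v\eta_v$, where $\eta_v=v\cdot d\log x$. So the coefficient of $x^{v_1+\dots+v_r}$ in $dF_1\wedge\dots\wedge dF_r$ is a nonzero multiple of $\eta_{v_1}\wedge\dots\wedge\eta_{v_r}\ne0$. ∎

Use the coordinates $x_i=z_i$ for odd $i$ and $x_i=z_i^*$ for even $i$, where $1\le i\le n$. Up to nonzero constants, the terms of (2) are distinct monomials of the form $x_{i_1}^{\pm1}\cdots x_{i_{2k}}^{\pm1}$. The largest is

$$z_1z_2^*z_3\cdots z_{2k}^*=x_1x_2\cdots x_{2k}.$$

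By Lemma 3, the $I_k$ are independent as functions of $z$, and hence on $X$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Let $n=2m$ and $C=y_1y_3\cdots y_{n-1}$. By §2.1, the symplectic leaves of $X$ are the level sets of $C$. Each is isomorphic to $(\mathbb C^\times)^{n-2}$, and in particular is connected.

**Lemma 4.** *The functions $I_1,\dots,I_{m-1}$ are independent on every level set of $C$.*

*Proof.* We may assume $m\ge2$. In the coordinates of §2.4, $C$ is a constant multiple of $x_1\cdots x_n$. Once $C$ is fixed, the variables $x_1,\dots,x_{n-1}$ are free, and $z_n=c\,x_1\cdots x_{n-1}$ for a constant $c\ne0$.

Only the adjacent edges $n$ and $1$ now involve $x_1$, and a term of (2) that uses both has degree $0$ in $x_1$. So for $k\le m-1$, the part of $I_k$ of highest degree in $x_1$ is

$$(z_1+z_n)\sum_{1<i_2<\dots<i_{2k}<n}z^*_{i_2}z_{i_3}\cdots z^*_{i_{2k}}.$$

Its leading monomial is $(x_1\cdots x_{n-1})(x_2\cdots x_{2k})$. The first of these monomials involves $x_1$, and their successive ratios are $x_3x_4,\ x_5x_6,\dots$. So their exponent vectors are linearly independent, and Lemma 3 applies. ∎

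From now on $\varepsilon_i=(-1)^i$.

**The symplectic structure.** Near $y^0\in K$, introduce holomorphic coordinates $\theta$ on $(\mathbb C^\times)^n$ by

$$y_i=y_i^0e^{\sqrt{-1}\,\theta_i}\quad(i\text{ odd}),\qquad y_i=y_i^0e^{\theta_i}\quad(i\text{ even}).$$

The leaf through $y^0$ is the subspace $L$ given by $\sum_{\rm odd}\theta_i=\sum_{\rm even}\theta_i=0$. The set $K$ consists of the real $\theta$ with $\sqrt{-1}\sum_{\rm odd}\theta_i+\sum_{\rm even}\theta_i=0$. Thus locally $K=L\cap\mathbb R^n$, and $K$ has dimension $2m-2$.

The bivector $\sqrt{-1}\,P=\sum\partial_{\theta_i}\wedge\partial_{\theta_{i+1}}$ is real, constant, and nondegenerate on $L$. So it defines a symplectic structure on $K$, and for holomorphic $F,G$ we have

$$\{F|_K,G|_K\}_K=\sqrt{-1}\,\{F,G\}|_K.$$

Hence the complex-valued functions $I_1|_K,\dots,I_{m-1}|_K$ commute. Their differentials are linearly independent over $\mathbb C$ on a dense open subset of $K$. This follows from Lemma 4, because a nonzero holomorphic function cannot vanish on an open set of real points.

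**Invariance.** For the staircase, $\mathcal S$ consists of the flips at all even vertices, followed by the flips at all odd vertices. We use (4).

For even $j$, the number $y_j$ is imaginary, so $|\phi|=1$. The even flips are therefore diffeomorphisms of $K$.

For odd $j$ we have $|y_j|=1$, so $\phi$ is imaginary and nonzero, provided that $y_j\neq\pm1$. This proviso holds on a dense open subset of $K$: the function $\theta_j$ is nonconstant on $L\cap\mathbb R^n$ if $m\ge2$, and $y_1=\pm\sqrt{-1}$ if $m=1$. Together, the odd flips negate each odd coordinate and multiply each even coordinate by two imaginary numbers. So their composition preserves $K$.

In both cases the sides $z,w,\phi z,-\phi w$ form a right kite, so the evolution does produce a circle pattern. Since $\mathcal S$ is holomorphic and preserves both $K$ and $P$, it preserves the symplectic structure of $K$.

**Real integrals.** On $K$ we have $|C|=1$ and $C^{-1}=y_2y_4\cdots y_n\in(\sqrt{-1})^m\,\mathbb R$. So $C^4=1$, and $C$ is locally constant. For the staircase, (5) reads

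$$M_\sigma=\prod_{i\text{ odd}}y_i^{a_i}(\sigma_iy_{i+1})^{a_{i+1}}.$$

On $K$ this gives

$$\overline{M_\sigma}=\prod_{i\text{ odd}}y_i^{-a_i}(-\sigma_iy_{i+1})^{a_{i+1}}=C^{-1}M_{\tilde\sigma},$$

where $\tilde\sigma$ is $\sigma$ negated at the odd vertices. The walls of $\tilde\sigma$ are exactly the non-walls of $\sigma$. Therefore

$$\overline{I_k}=C^{-1}I_{m-k}\qquad(1\le k\le m-1). \tag{7}$$

Write $I$ and $J$ for the vectors $(I_k)$ and $(J_k)$ of length $m-1$, and let $R$ reverse the order of coordinates. By (7),

$$2J=(\lambda+\bar\lambda C^{-1}R)\,I.$$

This matrix is locally constant. It is invertible, because $(C^{-1}R)^4=1$ while $\lambda/\bar\lambda=(3+4\sqrt{-1})/5$ is not a fourth root of unity. So the real functions $J_1,\dots,J_{m-1}$ commute and are independent. They are preserved by $\mathcal S$ because the $I_k$ are, and their number is $\frac12\dim K$. This proves Theorem 2. ∎

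## 4. General cross-ratios

Replace the right side of (1) by $\alpha_a/\beta_b$, where $\alpha,\beta:\mathbb Z\to\mathbb C^\times$ have periods $T_1$ and $T_2$. Problem 4.2 of [1] asks for an extension to this equation. Label the horizontal edge starting at $(a,b)$ by $\alpha_a$ and the vertical one by $\beta_b$. Define $z_i^*$ and $I_k$ using these labels.

**Corollary 5.** *Let $N\ge1$ be a common period of $\alpha$ and $\beta$. The map sending data on $\zeta$ to data on $\zeta+N(1,-1)$ is Liouville integrable on $X$, with Poisson structure $P$ and integrals $I_1,\dots,I_{\lfloor n/2\rfloor}$.*

*Proof.* A flip still exchanges two labels and satisfies (3), so it preserves the $I_k$. Put $q=\varepsilon_{j-1}/\varepsilon_j$ and $\phi=(1+y_j)/(1+qy_j)$. The three multipliers in (4) become $\phi$, $q$ and $(q\phi)^{-1}$. This map is birational and its differential has the same form as before, so it preserves $P$. After $N$ shifts the labels return to their original positions. Finally, §2.3 and §2.4 use only that the labels are nonzero constants. ∎
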